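\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\inv}{^{-1}}
\newcommand{\idd}{\mathrm{id}_{\mathbb{D}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\arctanh}{arctanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoremA}{Theorem A}

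\begin{document}
\title[Characterizing the symmetrized bidisc]{A Short Proof of the
Geometric Characterization of the Symmetrized Bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agler, Lykova and Young characterized the symmetrized bidisc
\[
G\df\{(a+b,ab):|a|<1,\ |b|<1\}
\]
among complex manifolds by means of an invariant analytic disc, an
invariant fibration over that disc, and two conditions on automorphisms,
called synchrony and sharpness. We give a short proof of their theorem.
The automorphisms generate three holomorphic vector fields. Off the
invariant disc these fields satisfy exactly one linear relation, and its
coefficients are the required isomorphism onto $G$. The proof uses
sharpness at only one point. We also show that the regularity hypotheses
of the theorem are redundant.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

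A complex manifold $\Omega$ has \emph{cohomogeneity one} when the generic
orbits of its group $\aut\Omega$ of holomorphic automorphisms are real
hypersurfaces. A much studied example is the \emph{symmetrized bidisc}
\[
G=\pi(\D\times\D),\qquad \pi(a,b)\df(a+b,ab),
\]
where $\D$ is the open unit disc. Each $m\in\aut\D$ gives rise to an
automorphism $\ga_m$ of $G$,
\[
\ga_m(\pi(a,b))=\pi(m(a),m(b)),
\]
and Jarnicki and Pflug \cite{JP} proved that
\begin{equation}\label{autG}
\aut G=\{\ga_m:m\in\aut\D\}.
\end{equation}

The group preserves two structures in $G$.
\begin{enumerate}[\rm(1)]
\item The analytic disc $\calr=\{(2z,z^2):z\in\D\}$ is invariant, and
restriction to it identifies $\aut G$ with $\aut\calr$.
\item $G$ is partitioned into analytic discs, one through each point of
$\calr$, which are permuted by $\aut G$.
\end{enumerate}
Agler, Lykova and Young \cite{ALY} call a complex manifold $\Omega$,
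equipped with such a disc $D$ and such a partition $\cale$, a
\emph{flatly fibered royal manifold}. They single out $G$ by two further
conditions. \emph{Synchrony} says that an automorphism which turns $D$
about a point turns the leaf through that point by twice the angle.
\emph{Sharpness} prescribes the ratio of the velocities with which two
hyperbolic translations of $D$ move a point of $\Omega\setminus D$.
These notions, and that of regularity, are defined in
Subsection~\ref{defs}. We shall prove the following statement
(Theorem~\ref{main} below).

\begin{theoremA}
For a complex manifold $\Omega$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\Omega$ is isomorphic to $G$.
\item There is a synchronous regular flatly fibered royal manifold
$(\Omega,D,\cale)$ such that $\aut\Omega$ acts sharply on $\Omega$.
\item There is a synchronous regular flatly fibered royal manifold
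$(\Omega,D,\cale)$ such that $\aut\Omega$ acts sharply at some point of
$\Omega\setminus D$.
\end{enumerate}
\end{theoremA}

The equivalence of (1) and (2) is the main theorem of \cite{ALY}
(Theorem~2.30 there). One point in its formulation needs care. The
sharpness equation involves a parametrization of $D$, and in (2) the
parametrization must be allowed to depend on the point. It does so in the
proof of necessity in \cite{ALY}, though not in the wording of
\cite[Definition 2.26]{ALY}. If a single parametrization is required to
serve at all points, then no manifold satisfies (2), not even $G$
(Proposition~\ref{fixedpair}). Since (3) is weaker than either version
of (2), our proof of sufficiency covers both.

The proof in \cite{ALY}, which is the only earlier one known to us, maps
$G$ to $\Omega$ by matching one leaf with another and spreading the
correspondence with the group. The map is shown to be well defined and
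bijective, and then, by an explicit formula, differentiable. To prove it
holomorphic the authors study the orbits as real hypersurfaces, compute
their complex tangent lines, show that these are transverse to the
leaves, and verify that the derivative is complex linear in each of the
two directions.

We go from $\Omega$ to $G$, by a map which is holomorphic from the outset.
The complexified Lie algebra of $\aut\D$ is spanned by $\partial_z$,
$z\partial_z$ and $z^2\partial_z$, and these induce holomorphic vector
fields $X_1$, $X_z$ and $X_{z^2}$ on $\Omega$. We show that at each
$\mu\in\Omega\setminus D$ there is a unique relation
\begin{equation}\label{relation}
X_{z^2}(\mu)-sX_z(\mu)+pX_1(\mu)=0,
\end{equation}
and that $\mu\mapsto(s,p)$ extends to an isomorphism of $\Omega$ onto
$G$. The key observation is that sharpness is itself an instance of
\eqref{relation}. Synchrony carries this instance round a circle, the
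identity theorem carries it over a leaf, and the group does the rest.
Holomorphy is then Cramer's rule. We need neither the manifold structure
of the orbits, nor a splitting of the tangent bundle, nor any computation
of the derivative of the map.

The idea of sending a point to its isotropy in the complexified Lie
algebra is classical. It underlies the anticanonical map of a homogeneous
CR manifold \cite{AHR}. Bor and Jacobowitz \cite[Sections 3 and 4]{BJ},
following \'E.~Cartan \cite{Car}, use it to realize left-invariant CR
structures on $\mathrm{SL}_2(\R)$ in the projective plane, and they
parametrize these structures by unordered pairs of points. On $G$ itself
the relation \eqref{relation} occurs, in another basis, in the proof of
\cite[Proposition 1.15]{ALY}, and the isomorphism that we obtain is an
inverse of the one constructed in that paper. What we add is the reading
of sharpness as such a relation, and the resulting proof. Other
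characterizations of $G$ were found by Bhattacharyya, Biswas and Maitra
\cite{BBM}, who located $G$ in Isaev's classification \cite{Isa} of
hyperbolic complex surfaces with three-dimensional automorphism group.
None of these results is used here.

Section~\ref{secG} contains two elementary lemmas about $G$, and
Section~\ref{secroyal} proves Theorem~A. Section~\ref{sechyp}, on which
that proof does not depend, examines the hypotheses. It shows in
particular that the word `regular' may be deleted from the theorem.

Manifolds are Hausdorff and second countable, and `isomorphic' means
biholomorphic. A \emph{properly embedded analytic disc} in $\Omega$ is the
range of a proper injective holomorphic immersion $\D\to\Omega$; any such
immersion is a \emph{parametrization} of the disc. Like \cite{ALY}, we
quote equation \eqref{autG}, but only to see that $\calr$ is a royal
disc. We also use two textbook facts about connected complex manifolds
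(see, for example, \cite[Chapter I]{Ran}).
\begin{enumerate}
\item[(F1)] A bounded holomorphic function on the complement of a closed
complex submanifold of positive codimension extends holomorphically
across the submanifold.
\item[(F2)] If $\La:M\to N$ is holomorphic and injective then
$\dim M\le\dim N$, and in the case of equality $\La$ is biholomorphic
onto an open subset of $N$.
\end{enumerate}

\section{Automorphisms of $G$ and quadratic polynomials}\label{secG}

For $\al\in\D$ and $\eta$ in the unit circle $\T$, let
\[
B_\al(z)=\frac{z-\al}{1-\bar\al z},\qquad \rho_\eta(z)=\eta z .
\]
Every $m\in\aut\D$ has the form $\eta B_\al$, and then
\begin{equation}\label{gamma}
\ga_m(s,p)=
\frac{\bigl(\eta((1+|\al|^2)s-2\al-2\bar\al p),\
\eta^2(p-\al s+\al^2)\bigr)}{1-\bar\al s+\bar\al^2p}.
\end{equation}
In particular, $\ga_{\rho_\eta}(s,p)=(\eta s,\eta^2p)$.

\subsection{The fibration of $G$ by midpoints}

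Two points $a,b\in\D$, distinct or not, have a unique midpoint in the
Poincar\'e metric. For $w\in\D$ let $F_w$ be the set of points $\pi(a,b)$
for which this midpoint is $w$. The sets $F_w$ partition $G$.
Automorphisms of $\D$ are isometries, and the midpoint is $0$ exactly
when $a+b=0$. Hence
\begin{equation}\label{leaves}
\ga_m(F_w)=F_{m(w)}\quad\text{and}\quad F_0=\{0\}\times\D .
\end{equation}

\begin{lemma}\label{polar}
\begin{enumerate}[\rm(1)]
\item Every point of $G$ equals $\ga_m(0,c)$ for some $m\in\aut\D$ and
$c\in[0,1)$.
\item If $\ga_m(0,p)=(0,p')$, then $m=\rho_\eta$ and $p'=\eta^2p$ for
some $\eta\in\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{leaves} any point can be moved into $F_0$, and a rotation then
makes its second co-ordinate nonnegative. In (2) the sets $F_{m(0)}$ and
$F_0$ meet, so $m(0)=0$ and $m$ is a rotation.
\end{proof}

\subsection{Points of $G$ as quadratic polynomials}

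Let $\calq$ be the space of complex polynomials in $z$ of degree at most
$2$. We identify the tangent vector of a smooth path $m_t$ in $\aut\D$ at
$m_0=\idd$ with its \emph{velocity}, the function
$z\mapsto\frac{\dd}{\dd t}m_t(z)|_{t=0}$. Since
\begin{equation}\label{velocity}
\frac{\dd}{\dd t}\,\e^{itr}B_{t\al}(z)\Big|_{t=0}=-\al+irz+\bar\al z^2 ,
\end{equation}
the Lie algebra of $\aut\D$ becomes
\[
\g=\{-\al+irz+\bar\al z^2: r\in\R,\ \al\in\C\},
\]
and $\calq=\g\oplus i\g$. If $m_t$ has velocity $q$ and $m\in\aut\D$,
then $m\circ m_t\circ m\inv$ has velocity
\[
m_*q\df(m'q)\circ m\inv .
\]
Thus the complex-linear operation $m_*$ preserves $\g$, and therefore
preserves $\calq$. To the point $x=(s,p)=\pi(a,b)$ of $G$ we attach the
polynomial
\[
q_x(z)\df z^2-sz+p=(z-a)(z-b).
\]

\begin{lemma}\label{roots}
For $x\in G$ and $m\in\aut\D$, the polynomial $m_*q_x$ is a nonzero
constant multiple of $q_{\ga_m(x)}$.
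\end{lemma}

\begin{proof}
Both are nonzero elements of $\calq$ having the zeros $m(a)$ and $m(b)$,
counted with multiplicity.
\end{proof}

\section{Royal manifolds and their vector fields}\label{secroyal}

\subsection{Flat fibrations, regularity, synchrony and sharpness}
\label{defs}

The notions in this subsection come from \cite[Section 2]{ALY}.

\begin{definition}
A properly embedded analytic disc $D$ in a complex manifold $\Omega$ is a
\emph{royal disc} if it is invariant under $\aut\Omega$ and the
restriction map $\aut\Omega\to\aut D$ is bijective. A \emph{flat
fibration} over $D$ is a partition $\cale=\{E_\la:\la\in D\}$ of $\Omega$
into properly embedded analytic discs, the \emph{leaves}, such that
\[
E_\la\cap D=\{\la\}\quad\text{and}\quad\theta(E_\la)=E_{\theta(\la)}
\]
for all $\la\in D$ and $\theta\in\aut\Omega$. In this situation
$(\Omega,D,\cale)$ is a \emph{flatly fibered royal manifold}.
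\end{definition}

Such an $\Omega$ is connected, because every leaf meets $D$. Each
parametrization $d$ of $D$ determines a group isomorphism
$\Theta:\aut\D\to\aut\Omega$ by the rule $\Theta(m)\circ d=d\circ m$, and
$(d,\Theta)$ is called a \emph{concomitant pair}. Once a pair is chosen
we write $m\cdot\mu$ for $\Theta(m)(\mu)$.

\begin{definition}
$(\Omega,D,\cale)$ is \emph{regular} if
\begin{enumerate}
\item[\rm(R1)] the action $(m,\mu)\mapsto m\cdot\mu$ is of class $C^1$;
\item[\rm(R2)] each $\mu\in\Omega\setminus D$ has finite stabilizer;
\item[\rm(R3)] for each $\mu\in\Omega\setminus D$ the map
$e_\mu:m\mapsto m\cdot\mu$ has injective derivative
$e_\mu'(\idd):\g\to T_\mu\Omega$.
\end{enumerate}
\end{definition}

A change of pair composes $\Theta$ with an inner automorphism of
$\aut\D$, and so does not affect regularity. In \cite{ALY} condition (R1)
is phrased as differentiability of $\Theta$. By
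Proposition~\ref{automatic}, the exact sense given to that phrase makes
no difference to the theorem.

\begin{definition}
$(\Omega,D,\cale)$ is \emph{synchronous} if, for some $w\in\D$ and some
parametrization $f$ of $E_{d(w)}$ with $f(w)=d(w)$,
\begin{equation}\label{sync}
\Theta(m)\circ f=f\circ m\circ m
\quad\text{whenever } m\in\aut\D \text{ fixes } w.
\end{equation}
\end{definition}

An automorphism of a disc with a fixed point is determined by its
derivative there. So \eqref{sync} says that, for every
$\theta\in\aut\Omega$ fixing $\la=d(w)$, the derivative of
$\theta|E_\la$ at $\la$ is the square of the derivative of $\theta|D$ at
$\la$. This statement involves no parametrizations, and it passes from
one $\la$ to all by conjugation, since $\aut\Omega$ is transitive on $D$.
In a synchronous manifold, therefore, \eqref{sync} holds for every choice
of $(d,\Theta)$, $w$ and $f$.

For $\mu\in E_\la$ let $C(\mu)=|f\inv(\mu)|$, where $f$ is any
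parametrization of $E_\la$ with $f(0)=\la$. The \emph{Poincar\'e
parameter} of $\mu$ is $P(\mu)=\arctanh C(\mu)$.

\begin{definition}\label{defsharp}
Let $(\Omega,D,\cale)$ be regular and let $\mu\in\Omega\setminus D$. The
group $\aut\Omega$ \emph{acts sharply at $\mu$ with respect to
$(d,\Theta)$} if, in a chart $\psi$ about $\mu$,
\begin{equation}\label{sharp}
\e^{2P(\mu)}\bigl(\psi(B_{it}\cdot\mu)-\psi(\mu)\bigr)
=i\bigl(\psi(B_t\cdot\mu)-\psi(\mu)\bigr)+o(t)
\end{equation}
as $t\to0$ in $\R$. It \emph{acts sharply at $\mu$} if this is so for
some concomitant pair, and it \emph{acts sharply on $\Omega$} if it acts
sharply at every point of $\Omega\setminus D$.
\end{definition}

\subsection{The label of a point}

Fix a regular flatly fibered royal manifold $(\Omega,D,\cale)$ and a
concomitant pair $(d,\Theta)$. For $\mu\in\Omega$, extend $e_\mu'(\idd)$
from $\g$ to a complex-linear map
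\[
\calq\to T_\mu\Omega,\qquad q\mapsto X_q(\mu).
\]
Each $X_q$ is a holomorphic vector field on $\Omega$. Indeed, if $q\in\g$
is the velocity of $m_t$, then by (R1) the expression for $X_q$ in a
chart $\psi$ is the locally uniform limit, as $t\to0$, of the holomorphic
maps $\mu\mapsto(\psi(m_t\cdot\mu)-\psi(\mu))/t$.

\begin{definition}
A point $x=(s,p)\in G$ is a \emph{label} of $\mu\in\Omega\setminus D$ if
$X_{q_x}(\mu)=0$, that is, if the relation \eqref{relation} holds.
\end{definition}

\begin{lemma}\label{labels}
Let $\mu\in\Omega\setminus D$.
\begin{enumerate}[\rm(1)]
\item $\mu$ has at most one label. If it has one, then $X_1(\mu)$ and
$X_z(\mu)$ are linearly independent over $\C$.
\item If $\mu$ has label $x$ and $m\in\aut\D$, then $m\cdot\mu$ has label
$\ga_m(x)$.
\item $\aut\Omega$ acts sharply at $\mu$ with respect to $(d,\Theta)$ if
and only if $\mu$ has label $(0,C(\mu))$.
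\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (R3) the range of $q\mapsto X_q(\mu)$ has real dimension at least
$3$, hence complex dimension at least $2$. The kernel thus has dimension
at most $1$. If it contains a monic quadratic, then it contains no other
monic quadratic and no nonzero polynomial of lower degree.

(2) Differentiate the identity
$m\cdot(m_t\cdot\mu)=(m\circ m_t\circ m\inv)\cdot(m\cdot\mu)$ at $t=0$ to
obtain
\[
\Theta(m)'(\mu)X_q(\mu)=X_{m_*q}(m\cdot\mu)
\]
for $q\in\g$. Both sides are complex linear in $q$, so the equation holds
for all $q\in\calq$. Take $q=q_x$ and apply Lemma~\ref{roots}.

(3) Let $c=C(\mu)$, so that $\e^{2P(\mu)}=(1+c)/(1-c)$. By
\eqref{velocity}, the paths $B_{it}$ and $B_t$ have velocities
$-i(z^2+1)$ and $z^2-1$. Hence \eqref{sharp} states that $X_q(\mu)=0$ for
\[
q=-i\,\frac{1+c}{1-c}\,(z^2+1)-i(z^2-1)=\frac{-2i}{1-c}\,(z^2+c),
\]
which is a nonzero multiple of $q_{(0,c)}$.
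\end{proof}

\subsection{The characterization of $G$}

We begin by checking the hypotheses in $G$.

\begin{proposition}\label{necessity}
The disc $\calr$ and the sets $F_w$ make $G$ a synchronous regular flatly
fibered royal manifold, on which $\aut G$ acts sharply.
\end{proposition}

\begin{proof}
The maps $R(z)=(2z,z^2)$ and $p\mapsto(0,p)$ are proper embeddings of
$\D$ in $G$, with ranges $\calr$ and $F_0$, which meet only at $R(0)$.
Since $\ga_m\circ R=R\circ m$, equation \eqref{autG} shows that $\calr$
is a royal disc, with concomitant pair $(R,\ga)$. By \eqref{leaves}, the
sets $E_{R(w)}=F_w$ form a flat fibration over $\calr$. It is synchronous
because $\ga_{\rho_\eta}(0,p)=(0,\eta^2p)$.

Formula \eqref{gamma} shows that the action is real-analytic, which gives
(R1). Let $x=\pi(a,b)$ with $a\ne b$. If $\ga_m$ fixes $x$, then $m$
permutes $\{a,b\}$ and is determined by this permutation, whence (R2).
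Differentiation of $\pi(m_t(a),m_t(b))$ gives
\[
X_q(x)=q(a)\,(1,b)+q(b)\,(1,a)
\]
for $q\in\g$, and so for all $q\in\calq$. Thus $X_q(x)=0$ if and only if
$q(a)=q(b)=0$. A nonzero $q\in\g$ cannot have two zeros in $\D$, since
either $q=irz$ or the product of its zeros has modulus $1$. This proves
(R3). It also follows that each $x\in G\setminus\calr$ is its own label.

By Lemma~\ref{labels}(3), the action is therefore sharp with respect to
$(R,\ga)$ at $(0,c)$ for $0<c<1$. By Lemma~\ref{polar}(1), any
$x\in G\setminus\calr$ is $\theta(0,c)$ for such a $c$ and some
$\theta\in\aut G$, and then $C(x)=c$. For the pair
$(\theta\circ R,\ m\mapsto\theta\circ\ga_m\circ\theta\inv)$ and the chart
$\theta\inv$, equation \eqref{sharp} at $x$ is the very equation just
verified at $(0,c)$.
\end{proof}

\begin{theorem}\label{main}
A complex manifold $\Omega$ is isomorphic to $G$ if and only if there is
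a synchronous regular flatly fibered royal manifold $(\Omega,D,\cale)$
such that $\aut\Omega$ acts sharply on $\Omega$. For sufficiency it is
enough that $\aut\Omega$ act sharply at one point of $\Omega\setminus D$.
\end{theorem}

\begin{proof}
All the notions involved are preserved by isomorphisms, so
Proposition~\ref{necessity} gives necessity. Conversely, suppose that
$\aut\Omega$ acts sharply at $\mu_0\in\Omega\setminus D$ with respect to
$(d,\Theta)$, and let $c=C(\mu_0)\in(0,1)$. By Lemma~\ref{labels}(3),
$\mu_0$ has label $(0,c)$. Note that $\dim\Omega\ge2$, by (R3).

\smallskip
\emph{Step 1: the labels on one leaf.}
Let $\mu_0\in E_{d(w)}$, and let $h\in\aut\D$ be the half-turn about $w$.
As $h\circ h=\idd$, synchrony gives $h\cdot\mu_0=\mu_0$. By
Lemma~\ref{labels}(1) and (2), $\ga_h$ fixes $(0,c)$, and so $h(0)=0$ by
Lemma~\ref{polar}(2). The only fixed point of $h$ is $w$, and so $w=0$.

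Choose the parametrization $f$ of $E_{d(0)}$ for which $f(0)=d(0)$ and
$f(c)=\mu_0$. Synchrony now reads
\begin{equation}\label{rot}
\rho_\eta\cdot f(p)=f(\eta^2p)\qquad\text{for }\eta\in\T,\ p\in\D .
\end{equation}
By Lemma~\ref{labels}(2), $f(\eta^2c)=\rho_\eta\cdot\mu_0$ has label
$(0,\eta^2c)$. In other words, the holomorphic vector field
\[
p\mapsto X_{z^2}(f(p))+pX_1(f(p))
\]
along $f$ vanishes on the circle $|p|=c$. By the identity theorem it
vanishes on $\D$. Thus $f(p)$ has label $(0,p)$ for every $p\neq0$.

\smallskip
\emph{Step 2: the label is a holomorphic map.}
Since $m\cdot E_{d(0)}=E_{d(m(0))}$, every point of $\Omega$ has the form
$m\cdot f(p)$, and it lies in $D$ exactly when $p=0$. By Step~1 and
Lemma~\ref{labels}, every $\mu\in\Omega\setminus D$ has a unique label
$\La(\mu)\in G$, and
\begin{equation}\label{Lambda}
\La(m\cdot f(p))=\ga_m(0,p)
\end{equation}
for $m\in\aut\D$ and $p\ne0$. By \eqref{relation}, the components of
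$\La$ are the coefficients of the holomorphic field $X_{z^2}$ with
respect to the pointwise independent holomorphic fields $X_z$ and $-X_1$.
By Cramer's rule they are holomorphic on $\Omega\setminus D$. As $G$ is
bounded, (F1) extends $\La$ to a holomorphic map $\Omega\to\C^2$. By
continuity, \eqref{Lambda} holds for $p=0$ too.

\smallskip
\emph{Step 3: the label is an isomorphism.}
Equation \eqref{Lambda} and Lemma~\ref{polar}(1) give $\La(\Omega)=G$.
Suppose that $\La$ takes the same value at $m_1\cdot f(p_1)$ and
$m_2\cdot f(p_2)$. By \eqref{Lambda} and Lemma~\ref{polar}(2), we have
$m_1=m_2\circ\rho_\eta$ and $p_2=\eta^2p_1$ for some $\eta\in\T$, and so
the two points coincide, by \eqref{rot}. Hence $\La:\Omega\to G$ is a
holomorphic bijection. Since $\dim\Omega\ge2$, it is biholomorphic, by
(F2).
\end{proof}

\section{The hypotheses of the theorem}\label{sechyp}

We first explain why the concomitant pair in Definition~\ref{defsharp}
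has to vary with the point.

\begin{proposition}\label{fixedpair}
Let $(\Omega,D,\cale)$ be a regular flatly fibered royal manifold. If
$\aut\Omega$ acts sharply at $\mu$ with respect to $(d,\Theta)$, then it
does not act sharply at $\rho_i\cdot\mu$ with respect to the same pair.
\end{proposition}

\begin{proof}
By Lemma~\ref{labels}, the only label of $\rho_i\cdot\mu$ is
$(0,-C(\mu))$, whereas sharpness requires a label with positive second
co-ordinate.
\end{proof}

For example, in $G$ with the pair $(R,\ga)$, equation \eqref{sharp} holds
at the points $(0,c)$ with $0<c<1$ and nowhere else. So the invariance of
sharpness asserted in \cite[Remark 2.27(2)]{ALY} holds only if the pair
is moved along with the point, as it is in
\cite[Proposition 2.25]{ALY}. One could instead fix the pair and ask for
\eqref{sharp} at one point of each orbit in $\Omega\setminus D$. That
condition holds in $G$ and implies sharpness at one point, so
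Theorem~\ref{main} is true for this formulation as well.

Finally we remove the assumption of regularity. We use two general
theorems. A continuous bijective homomorphism between Polish groups is a
homeomorphism \cite[Section 1.2]{BK}. A continuous action of a Lie group
on a real-analytic manifold by real-analytic transformations is
real-analytic in both variables together (Bochner and Montgomery
\cite{BM}; see also \cite[Chapter V]{MZ}).

\begin{proposition}\label{automatic}
Every synchronous flatly fibered royal manifold $(\Omega,D,\cale)$ is
regular, and the action of $\aut\D$ on it is real-analytic.
\end{proposition}

\begin{proof}
In the compact-open topology the holomorphic self-maps of $\Omega$ form a
Polish space $H$, in which composition is continuous. The map
$\theta\mapsto(\theta,\theta\inv)$ identifies $\aut\Omega$ with a closed
subset of $H\times H$, and so makes it a Polish group which acts
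continuously on $\Omega$. The bijective homomorphism
$\Theta\inv:\theta\mapsto d\inv\circ\theta\circ d$ onto $\aut\D$ is
continuous. By the two theorems just quoted, $\Theta$ is continuous and
the action is real-analytic. This gives (R1).

Let $f$ parametrize $E_{d(0)}$ with $f(0)=d(0)$. If $m$ fixes $f(p)$,
where $p\ne0$, then $E_{d(m(0))}$ meets $E_{d(0)}$. So $m=\rho_\eta$ for
some $\eta\in\T$, and $\eta^2=1$ by \eqref{sync}. Every orbit in
$\Omega\setminus D$ contains such a point $f(p)$, and (R2) follows.

Suppose that $\mu\notin D$ and $e_\mu'(\idd)q=0$ for some $q\in\g$. Let
$m_t$ be the one-parameter subgroup with velocity $q$. For all $t$,
\[
\frac{\dd}{\dd t}\,(m_t\cdot\mu)=\Theta(m_t)'(\mu)\,e_\mu'(\idd)q=0 .
\]
Thus every $m_t$ lies in the finite stabilizer of $\mu$, and so $q=0$.
This proves (R3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALY}
J. Agler, Z. Lykova and N. J. Young, A geometric characterization of the
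symmetrized bidisc, \emph{J. Math. Anal. Appl.} \textbf{473} (2019),
1377--1413. Statement numbers refer to arXiv:1901.03100.

\bibitem{AHR}
H. Azad, A. Huckleberry and W. Richthofer, Homogeneous CR-manifolds,
\emph{J. Reine Angew. Math.} \textbf{358} (1985), 125--154.

\bibitem{BK}
H. Becker and A. S. Kechris, \emph{The Descriptive Set Theory of Polish
Group Actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge
University Press, 1996.

\bibitem{BBM}
T. Bhattacharyya, A. Biswas and A. Maitra, On the geometry of the
symmetrized bidisc, \emph{Indiana Univ. Math. J.} \textbf{71} (2022),
685--713.

\bibitem{BM}
S. Bochner and D. Montgomery, Groups of differentiable and real or
complex analytic transformations, \emph{Ann. of Math.} \textbf{46}
(1945), 685--694.

\bibitem{BJ}
G. Bor and H. Jacobowitz, Left-invariant CR structures on 3-dimensional
Lie groups, arXiv:1909.08160.

\bibitem{Car}
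\'E. Cartan, Sur la g\'eom\'etrie pseudo-conforme des hypersurfaces de
l'espace de deux variables complexes, \emph{Ann. Mat. Pura Appl.}
\textbf{11} (1932), 17--90.

\bibitem{Isa}
A. V. Isaev, Hyperbolic 2-dimensional manifolds with 3-dimensional
automorphism group, \emph{Geom. Topol.} \textbf{12} (2008), 643--711.

\bibitem{JP}
M. Jarnicki and P. Pflug, On automorphisms of the symmetrized bidisc,
\emph{Arch. Math. (Basel)} \textbf{83} (2004), 264--266.

\bibitem{MZ}
D. Montgomery and L. Zippin, \emph{Topological Transformation Groups},
Interscience, New York, 1955.

\bibitem{Ran}
R. M. Range, \emph{Holomorphic Functions and Integral Representations in
Several Complex Variables}, Graduate Texts in Mathematics 108, Springer,
New York, 1986.

\end{thebibliography}
\end{document}
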